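\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Superdiffusion in Decoupled Continuous Time Random Walks\\ with Arbitrary Waiting Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoupled continuous time random walks in $d$ dimensions, with jumps of L\'evy index $0<\gamma<2$, are considered for an arbitrary waiting time distribution. The propagator is bounded from above and below with constants that do not depend on that distribution. Necessary and sufficient conditions are obtained for the half height width, the inverse height and the $q$-expectation value of $x^2$ to follow the superdiffusive laws of the exponential case. For $\gamma\le d$ a finite mean waiting time is not enough. When the probability of waiting longer than $t$ varies regularly, with any exponent $\beta\ge0$, the propagator is determined with a relative error that vanishes uniformly in space. The three estimators can then grow with three different exponents, and for $\gamma<d$ and $\beta<d/\gamma$ the half height width does not grow at all.
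\end{abstract}

\maketitle

Transport in disordered, chaotic and turbulent systems is frequently anomalous \cite{MK}, in the sense that the square width of the distribution of a walker obeys
\begin{equation}
W^2(t)\propto t^{\alpha}
\label{law}
\end{equation}
with $\alpha\ne1$. If the jumps have infinite variance, $W^2$ cannot be the mean square displacement and some other estimator has to be chosen. It is then important to know whether $\alpha$ depends on the choice.

The natural setting for this question is the continuous time random walk (CTRW) of Montroll and Weiss \cite{MW} with a decoupled density $\Psi(x,t)=p(x)\psi(t)$, $x\in\mathbb{R}^d$. Let $\tau_1,\tau_2,\dots$ be the waiting times, which are positive, finite, independent and identically distributed. We put $\Phi(t)=\Pr(\tau_1>t)$ and $T_n=\tau_1+\dots+\tau_n$, we call $N$ the number of jumps up to time $t$, and we write $\chi_n=\Pr(N=n)$. The propagator is
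\begin{equation}
P(x,t)=\Phi(t)\,\delta(x)+R(x,t),\qquad R(x,t)=\sum_{n\ge1}\chi_n\,p_n(x),
\label{P}
\end{equation}
where $p_n$ is the $n$-fold convolution of $p$. Three estimators will be applied to the regular part $R$. They are the radius $W_1$ at which $R$ falls to half of its maximum, the inverse height $W_2=R(0,t)^{-1/d}$, and the normalized $q$-expectation value of nonextensive statistics \cite{TLSM,PT},
\begin{equation}
\langle x^2\rangle_q=\frac{I_2}{I_0},\qquad I_j=\int |x|^j\,R(x,t)^q\,d^dx .
\label{qdef}
\end{equation}

Let $L_s$ be the L\'evy density with Fourier transform $\exp(-s|k|^\gamma)$, and let $L=L_1$. For $d=1$, $p=L$ and $\psi(t)=\lambda e^{-\lambda t}$, Budde, Prato and R\'e \cite{BPR} found that the propagator approaches $L_{\lambda t}$ and that
\begin{gather}
W_i\sim w_i\,(\lambda t)^{1/\gamma},\qquad i=1,2, \label{BPR1}\\
\langle x^2\rangle_q\sim\sigma_q^2\,(\lambda t)^{2/\gamma}. \label{BPR2}
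\end{gather}
Here $w_1$, $w_2$ and $\sigma_q^2$ are the values of the estimators for $L$, and $\sim$ means that the ratio tends to one. They left open the case of waiting times with a long tail.

A good deal is known about that case. Limit theorems give the scaling form of the distribution \cite{Kot,MS,Den}. They concern weak convergence, however, which controls none of the three estimators. Barkai \cite{Bar} calculated $R(0,t)$ at long times for $d=1$ when both $p$ and $\psi$ are exactly stable, and showed that the scaling form fails at the origin if $\gamma\le1$. For equations with a Caputo time derivative of order less than one, the decay of $L^q$ norms was studied by Kemppainen, Siljander and Zacher \cite{KSZ}. The profiles in the different space-time regions, with a Green function in the innermost one, were obtained by Cort\'azar, Quir\'os and Wolanski \cite{CQW} (see also \cite{KPZ}). The work closest to ours is that of Cho and Kim \cite{CK}, which extends \cite{CKKW}. For continuum equations with a memory kernel they estimated the fundamental solution by a bulk term plus the kernel times a truncated Green function, and the same structure will appear below. Their estimates hold up to constant factors that depend on the kernel. The kernel must obey a polynomial lower scaling condition (a finite mean is allowed), be bounded by a stretched exponential, or be suitably truncated.

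In this letter we remove every hypothesis on the waiting times, which need not even have a density. We first bound $R$ on both sides with constants independent of $\psi$. We then find necessary and sufficient conditions on $\psi$ for Eqs.~(\ref{BPR1}) and (\ref{BPR2}). For regularly varying $\Phi$, with finite or infinite mean, we replace the bounds by an asymptotic equality that is uniform in all of space. This precision is needed because $W_1$ turns out to be bounded or to grow as $t^{1/\gamma}$ according to the value of an amplitude, which estimates up to constant factors cannot resolve.

We assume throughout that $p$ is a continuous nonincreasing function of $|x|$, and that $p(x)\sim A|x|^{-d-\gamma}$ at infinity with $0<\gamma<2$. This includes $L$ \cite{BG} and the densities of infinite variance derived in \cite{TLSM,PT}. The unit of length is chosen so that $p$ and $L$ have the same $A$. We put $a=d/\gamma$, and we take $q>(d+2)/(d+\gamma)$, which is the condition for $I_2$ to be finite. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$, $q$ and any subscript shown. The sign $\asymp$ means that a ratio lies between two such constants.

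We begin with the $n$-jump density, whose properties are classical \cite{Feller,Heyde} and are recalled in the form we need. The function $L$ decreases strictly with $|x|$. Its tail and its scaling give $L_s(x)\asymp s\,(s^{1/\gamma}+|x|)^{-d-\gamma}$, so that
\begin{equation}
c\,(s/s')\,L_{s'}(x)\le L_s(x)\le C\,(s'/s)^{a}\,L_{s'}(x),\qquad s\le s' .
\label{comp}
\end{equation}
The density $p$ is a mixture of uniform densities on centered balls, with unbounded radii, and the overlap of two balls decreases with the distance between their centers. Hence every $p_n$ is nonincreasing in $|x|$, and $p_2$ is strictly decreasing. The Fourier transform $\hat p$ is square integrable, has modulus bounded below one away from $k=0$, and satisfies $1-\hat p(k)\sim|k|^\gamma$. Fourier inversion therefore gives the local limit theorem $n^a\sup_x|p_n-L_n|\to0$.

For the tails, let $Q_n(r)$ be the mass of $p_n$ in $|x|>r$, with $Q_0=0$. Truncation of the jumps at $r$ and Chebyshev's inequality give $Q_n(r)\le Cnr^{-\gamma}$. For $0<\delta<1/2$ we have
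\begin{align*}
Q_n(r)&\le nQ_1((1-\delta)r)+nQ_1(\delta r)Q_{n-1}(\delta r)+C\delta^{2-\gamma}nr^{-\gamma},\\
Q_n(r)&\ge nQ_1((1+\delta)r)\,[1-Q_{n-1}(\delta r)]-n^2Q_1(r)^2 .
\end{align*}
The first line distinguishes whether or not some jump exceeds $\delta r$, and the second is Bonferroni's inequality. Thus $Q_n(r)\sim nQ_1(r)$ as $nr^{-\gamma}\to0$, uniformly in $n$. Since $p_n(x)$ lies between its averages over thin shells just inside and just outside $|x|$, we get $p_n(x)\sim nA|x|^{-d-\gamma}$ in the same limit. Together with the local limit theorem, this yields
\begin{equation}
\lim_{n\to\infty}\sup_x\left|\frac{p_n(x)}{L_n(x)}-1\right|=0,\qquad p_n(x)\asymp L_n(x)\quad\text{for all }n\ge1,\ x .
\label{llt}
\end{equation}

We shall also use the truncated Green function $G_s(x)=\sum_{1\le n\le s}p_n(x)$. For $s\ge2$ the preceding estimates give $G_s\le CG_{s/2}$ and $G_s(x)\le Cs^2|x|^{-d-\gamma}$. When $\gamma<d$, the full sum $G=G_\infty$ is continuous and strictly decreasing in $|x|$. Splitting the sum at $n=|x|^\gamma$, we then have
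\begin{equation}
G_s(x)\asymp G(x)\asymp(1+|x|)^{\gamma-d}\quad(|x|\le s^{1/\gamma}),\qquad 0\le G-G_s\le Cs^{1-a}.
\label{green}
\end{equation}

We turn now to the number of jumps. Its natural scale, and the associated length, are
\begin{equation}
\nu(t)=\frac{t}{m(t)},\qquad m(t)=\int_0^t\Phi(u)\,du,\qquad \ell=\nu^{1/\gamma}.
\label{nu}
\end{equation}
When the argument of $\nu$, $m$ or $\Phi$ is omitted, it is $t$. Since $\Phi$ decreases to zero, we have $\nu\Phi\le1$, $\nu\to\infty$, and $\nu(\delta t)\ge\delta\nu$ for $\delta\le1$. The variables $\min(\tau_i,t)$ have mean $m$. The first $n$ of them add up to at least $t$ if $T_n>t$, and the first $N+1$ add up to at most $2t$. Markov's inequality and Wald's identity then give (compare \cite{Eri})
\begin{equation}
\Pr(N<n)=\Pr(T_n>t)\le n/\nu,\qquad \langle N\rangle\le2\nu .
\label{markov}
\end{equation}
Moreover $\Pr(N\ge jn)\le\Pr(N\ge n)^j\le2^{-j}$ for $n=\lceil4\nu\rceil$, so that $N/\nu$ is uniformly integrable. If $T_n\le t$ and $\tau_{n+1}>t$, exactly $n$ jumps occur, and therefore
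\begin{equation}
\chi_n\ge(1-n/\nu)\,\Phi(t),\qquad n\ge0 .
\label{chilow}
\end{equation}

An upper bound follows from a blocking argument of the type introduced by Hoffmann-J{\o}rgensen \cite{HJ}. Let $K=\lceil a\rceil+1$ and $\kappa=1/(2K)$. Cut the sequence $\tau_i$ into consecutive blocks, closing each block as soon as its sum exceeds $\kappa t$. The block lengths are independent, and each is at most $n$ with probability $\Pr(T_n>\kappa t)\le n/(\kappa\nu)$. If $\tau_1,\dots,\tau_n\le\kappa t$, a block closed within the first $n$ terms has sum at most $t/K$, so $T_n>t$ requires $K$ such blocks. Hence
\begin{equation}
\Pr(T_n>t)\le n\,\Phi(\kappa t)+\left(\frac{n}{\kappa\nu}\right)^{K}.
\label{HJ1}
\end{equation}
If $T_n>t$ and some $\tau_i>\kappa t$, then either $\tau_i>(1-\delta)t$ or the other $n-1$ times add up to more than $\delta t$. For $0<\delta<1$ this gives the refinement
\begin{equation}
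\Pr(T_n>t)\le n\,\Phi((1-\delta)t)+\frac{n^2}{\delta\nu}\,\Phi(\kappa t)+\left(\frac{n}{\kappa\nu}\right)^{K}.
\label{HJ2}
\end{equation}

These inequalities control only partial sums of the $\chi_n$, but that will be enough. Let $0<\eps\le1$, and suppose that numbers $e_n\ge0$ satisfy $e_1+\dots+e_n\le Hn+C(n/\nu)^K$ for $1\le n\le\eps\nu$. In the sum $\sum_{n\le\eps\nu}e_np_n$, the terms with $M\le n<2M$ contribute at most $Cp_M[HM+(M/\nu)^K]$. By Eqs.~(\ref{comp}) and (\ref{llt}), we have $Mp_M\le C\sum_{M/2<n\le M}p_n$ and $(M/\nu)^Kp_M\le C(M/\nu)L_\nu$. Adding over the powers of two $M\le\eps\nu$, we obtain
\begin{equation}
\sum_{1\le n\le\eps\nu}e_n\,p_n(x)\le C\,[\,H\,G_{\eps\nu}(x)+\eps L_\nu(x)\,].
\label{sum}
\end{equation}
Let us write $R=R_<+R_>$, where $R_<$ contains the terms of Eq.~(\ref{P}) with $n\le\eps\nu$. Equations (\ref{chilow}), (\ref{HJ1}) and (\ref{sum}) give
\begin{equation}
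(1-\eps)\,\Phi(t)\,G_{\eps\nu}\le R_<\le C\,[\,\Phi(\kappa t)\,G_{\eps\nu}+\eps L_\nu\,].
\label{inner}
\end{equation}
We use the lower bound with $\eps=1/2$. We use the upper bound with $\eps=1$, in which case $R_>\le C\langle N/\nu\rangle L_\nu\le CL_\nu$. For $\nu\ge4$, Eq.~(\ref{markov}) also gives $\Pr(\nu/4\le N\le8\nu)\ge1/4$, whence $R\ge cL_\nu$. We arrive at our first result: {\it for every waiting time distribution, every $x$ and every $t$ with $\nu(t)\ge4$,}
\begin{equation}
c\,[\,L_\nu(x)+\Phi(t)\,G_\nu(x)\,]\;\le\;R(x,t)\;\le\;C\,[\,L_\nu(x)+\Phi(\kappa t)\,G_\nu(x)\,],
\label{main}
\end{equation}
{\it where $c$, $C$ and $\kappa$ do not depend on that distribution.}

The second term is a central peak, formed by walkers that made few jumps and were then trapped. The factor $\kappa$ cannot in general be replaced by one. To see this, let $\tau_1=0.6\,t$ with a small probability $u$, and $\tau_1=ut$ otherwise. Then $\Phi(t)=0$ and $\nu\asymp1/u$, while $R(0,t)\ge u^2p(0)$, which is much larger than $L_\nu(0)$ if $a>2$.

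Equation (\ref{main}) shows that $W_2\le C\ell$, and normalization gives $W_1\le CW_2$. It also shows that $R\asymp L_\nu$ for $|x|\ge\ell$, so that $\langle x^2\rangle_q\le\ell^2+I_0^{-1}\int_{|x|>\ell}|x|^2R^q\,d^dx\le C\ell^2$. If the mean waiting time is infinite, then $\nu=o(t)$ and all three widths are $o(t^{1/\gamma})$. A finite mean is thus necessary for Eqs.~(\ref{BPR1}) and (\ref{BPR2}).

To find sufficient conditions we need the precise form of $R_>$. Suppose that $N/\nu$ converges in distribution to a variable $Y$ with no atom at $\eps$. By Eq.~(\ref{llt}), we may replace $p_n$ by $L_n$ in $R_>$. With $y=x/\ell$ we have $L_{u\nu}(x)/L_\nu(x)=L_u(y)/L(y)$. As functions of $u\ge\eps$ indexed by $y$, these ratios are bounded by $C_\eps u$. They are also equicontinuous on compact intervals, because they are jointly continuous and tend to $u$, locally uniformly, as $|y|\to\infty$. Weak convergence and uniform integrability therefore give, uniformly in $x$,
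\begin{equation}
R_>(x,t)=\langle L_{\nu Y}(x)\,\mathbf 1_{Y>\eps}\rangle+o(1)\,L_\nu(x).
\label{outer}
\end{equation}

Assume now that $\nu\Phi\to0$. This is true whenever the mean waiting time $1/\lambda$ is finite, since then $\nu\sim\lambda t$ and $t\Phi\to0$. The second moment of $\min(\tau_1,t)$ is $2\int_0^tu\Phi(u)\,du=o(tm)$. Chebyshev's inequality, applied to sums of $\lfloor(1\pm\delta)\nu\rfloor$ such variables, shows that $Y=1$. In addition, $\Phi\,(G_\nu-G_{\eps\nu})\le C_\eps\nu\Phi L_\nu=o(1)L_\nu$. Since $\eps$ is arbitrary in Eqs.~(\ref{inner}) and (\ref{outer}), we obtain, uniformly in $x$,
\begin{equation}
[1-o(1)]\,[\,L_\nu+\Phi(t)\,G_\nu\,]\le R\le[1+o(1)]\,L_\nu+C\,\Phi(\kappa t)\,G_\nu .
\label{sharp}
\end{equation}
For any fixed $y_0>0$ we have $G_\nu\le C_{y_0}\nu L_\nu$ in the region $|x|\ge y_0\ell$. Hence $R/L_\nu\to1$ uniformly in that region.

What happens near the origin is decided by the ratio $G_\nu/L_\nu$. By Eqs.~(\ref{comp}) and (\ref{llt}), its supremum and its value at $x=0$ are both of order $\sum_{n\le\nu}(\nu/n)^a$. This is of order $\nu$, $\nu\ln\nu$ or $\nu^a$ for $a<1$, $a=1$ or $a>1$. For a finite mean, the product of this quantity with $\Phi$ tends to zero exactly under the condition
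\begin{equation}
\begin{cases}
\text{no restriction}, & \gamma>d,\\
t\ln t\;\Phi(t)\to0, & \gamma=d,\\
t^{d/\gamma}\,\Phi(t)\to0, & \gamma<d,
\end{cases}
\label{crit}
\end{equation}
which is unchanged if $\Phi(t)$ is replaced by $\Phi(\kappa t)$. If it holds, Eq.~(\ref{sharp}) gives $R/L_{\lambda t}\to1$ uniformly, and Eq.~(\ref{BPR1}) follows. If it fails, there are a $\delta>0$ and a sequence of times along which $R(0,t)\ge(1+\delta)L_\nu(0)$, so the law for $W_2$ is violated. Now choose $0<y_0<w_1$ with $L(y_0)<(1+\delta)L(0)/2$. Since $R/L_\nu\to1$ at $|x|=y_0\ell$, we eventually have $W_1\le y_0\ell$ along the sequence, so the law for $W_1$ is violated as well.

This proves our second result: {\it for any waiting time distribution with finite mean $1/\lambda$, condition (\ref{crit}) is necessary and sufficient for each of the two laws (\ref{BPR1}), and for the uniform convergence of $R/L_{\lambda t}$ to one.} For $\gamma<d/2$, not even a finite variance of the waiting time guarantees these laws.

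Let us see what takes their place. We suppose that $\Phi$ varies regularly, $\Phi(ut)/\Phi(t)\to u^{-\beta}$ with $0\le\beta<\infty$, and from now on we allow constants to depend on $\beta$ when this is assumed. Karamata's theorem \cite{BGT} gives $\nu\Phi\to\max(1-\beta,0)$, so $Y=1$ for $\beta\ge1$. For $\beta<1$, the Mittag-Leffler limit theorem of renewal theory \cite{Feller,BGT,Dar} states that $N/\nu$ converges in distribution to a variable $Y$ with density
\begin{equation}
f(u)=\Gamma(2-\beta)\sum_{k\ge0}\frac{[-\Gamma(2-\beta)\,u]^k}{k!\;\Gamma(1-\beta-\beta k)},\qquad u\ge0 .
\label{ML}
\end{equation}
This function is continuous, decays at least exponentially, and has $f(0)=1-\beta$.

A local limit theorem for $N$ is not needed, because the lower bound (\ref{chilow}) already accounts for nearly all the probability allowed by Eq.~(\ref{HJ2}). Indeed, the numbers $e_n=\chi_n-(1-\eps)\Phi$ are nonnegative for $0\le n\le\eps\nu$. Taking $\delta=\sqrt\eps$ in Eq.~(\ref{HJ2}), we have for $1\le n\le\eps\nu$
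\[
e_1+\dots+e_n\le\Pr(T_{n+1}>t)-(n+1)(1-\eps)\Phi\le2\eta\,\Phi\,n+C(n/\nu)^K,
\]
where
\[
\eta=\frac{\Phi((1-\sqrt\eps)t)+2\sqrt\eps\,\Phi(\kappa t)}{\Phi(t)}-1+\eps .
\]
By regular variation, $\eta$ vanishes when $t\to\infty$ and then $\eps\to0$. Equation (\ref{sum}) and the lower bound in Eq.~(\ref{main}) now give
\begin{equation}
|R_<-\Phi\,G_{\eps\nu}|\le C(\eta+\eps)\,[\,\Phi\,G_{\eps\nu}+L_\nu\,]\le C(\eta+\eps)\,R .
\label{exact}
\end{equation}
For $\beta\ge1$ we add Eq.~(\ref{outer}) and replace $G_{\eps\nu}$ by $G_\nu$ as before. For $\beta<1$ we compare $R$ with the sum in which $\chi_n$ is replaced by $f(n/\nu)/\nu$. For $n\le\eps\nu$, these weights differ from $\Phi$ by a relative amount that vanishes in the same double limit. For $n>\eps\nu$, they form Riemann sums for the law of $Y$, so the proof of Eq.~(\ref{outer}) applies to them too. Letting $t\to\infty$ and then $\eps\to0$, we reach our third result: {\it with a relative error that tends to zero uniformly in $x\in\mathbb R^d$,}
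\begin{equation}
R(x,t)\sim
\begin{cases}
L_\nu(x)+\Phi(t)\,G_\nu(x), & \beta\ge1,\\[4pt]
\displaystyle\frac1\nu\sum_{n\ge1}f(n/\nu)\,p_n(x), & 0\le\beta<1 .
\end{cases}
\label{unif}
\end{equation}

Two limiting forms are useful. Let $F(y)=\langle L_Y(y)\rangle$ be the usual scaling function, which equals $L$ for $\beta\ge1$. For $|x|\ge y_0\ell$, both $R_<$ and $\langle L_{\nu Y}\mathbf 1_{Y\le\eps}\rangle$ are at most $C\eps\nu|x|^{-d-\gamma}\le C_{y_0}\eps L_\nu$. Equation (\ref{outer}) then gives, uniformly,
\begin{equation}
R(x,t)\sim\nu^{-a}F(x/\ell),\qquad |x|\ge y_0\ell .
\label{far}
\end{equation}
In the complementary region we have, for $\gamma<d$,
\begin{equation}
R(x,t)\simeq\Phi(t)\,G(x)+L(0)\,\nu^{-a},\qquad |x|\le y_0\ell ,
\label{near}
\end{equation}
with a uniform relative error that vanishes when $t\to\infty$ and then $y_0\to0$. For $\beta\ge1$ this follows from Eqs.~(\ref{unif}) and (\ref{green}). For $\beta<1$ it follows from Eq.~(\ref{exact}), because $R_>$, $\Phi\,(G-G_{\eps\nu})$ and $\nu^{-a}$ are all at most $C_\eps\nu^{-a}\le C_\eps(y_0+1/\ell)^{d-\gamma}\,\Phi\,G(x)$.

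We can now calculate the widths for a tail $\Phi\sim Bt^{-\beta}$ with $\beta>0$. Here $\nu$ is asymptotic to $(1-\beta)t^\beta/B$, $t/(B\ln t)$ or $\lambda t$ for $\beta<1$, $\beta=1$ or $\beta>1$. Consider first $\gamma<d$, which covers every L\'evy flight in two or more dimensions. The height of the peak relative to the second term of Eq.~(\ref{near}) tends to
\begin{equation}
\theta=\lim_{t\to\infty}\frac{\Phi\,\nu^a\,G(0)}{L(0)}=
\begin{cases}
\infty, & \beta<d/\gamma,\\
B\lambda^{d/\gamma}G(0)/L(0), & \beta=d/\gamma,\\
0, & \beta>d/\gamma ,
\end{cases}
\label{theta}
\end{equation}
and therefore
\begin{equation}
W_2\sim
\begin{cases}
[B\,G(0)]^{-1/d}\;t^{\beta/d}, & \beta<d/\gamma,\\
(1+\theta)^{-1/d}\,w_2\,(\lambda t)^{1/\gamma}, & \beta\ge d/\gamma .
\end{cases}
\label{W2}
\end{equation}
For $p=L$ one has $G(0)=\zeta(d/\gamma)L(0)$, with $\zeta$ the Riemann function. The first line then reproduces Barkai's formula \cite{Bar} when $d=1$ and $\psi$ is stable.

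The ratio $R(x,t)/R(0,t)$ tends to $[1+\theta G(x)/G(0)]/(1+\theta)$ at fixed $x$, to be read as $G(x)/G(0)$ if $\theta=\infty$. For finite $\theta$, it tends to $L(y)/[(1+\theta)L(0)]$ at fixed $y=x/\ell\ne0$. The first limit crosses $1/2$ if $\theta>1$, and the second does so if $\theta<1$. Since $G$ and $L$ are strictly decreasing,
\begin{equation}
\begin{aligned}
W_1&\to r_*, & G(r_*)&=\tfrac12(1-1/\theta)\,G(0), &&\text{if }\theta>1,\\
W_1&\sim y_*(\lambda t)^{1/\gamma},\quad & L(y_*)&=\tfrac12(1+\theta)\,L(0), &&\text{if }\theta<1 .
\end{aligned}
\label{W1}
\end{equation}
Thus {\it the half height width tends to a constant for all $\beta<d/\gamma$, and its exponent $\alpha$ jumps from $0$ to $2/\gamma$ at $\beta=d/\gamma$.} At the threshold itself, the amplitude $B$ decides between the two behaviors.

The remaining cases are one dimensional, and for $\beta>1$ they satisfy condition (\ref{crit}). If $\gamma>1$, Eq.~(\ref{inner}) bounds $R_<$ by $C\eps^{1-a}\nu^{-a}$, and the same bound holds for $\langle L_{\nu Y}\mathbf 1_{Y\le\eps}\rangle$. Hence $\nu^aR(\ell y,t)\to F(y)$ uniformly, and $W_i/\ell$ tends to the corresponding width of $F$. If $\gamma=1$ and $\beta<1$, summation of the Cauchy densities gives $G_{\eps\nu}(x)\sim\pi^{-1}\ln[\nu/(1+|x|)]$ at $x=0$ and at $|x|=\nu^u$ with $0<u<1$, while $R_>\le C_\eps\Phi$. Equation (\ref{exact}) then yields $R(\nu^u,t)/R(0,t)\to1-u$, so that
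\begin{equation}
W_1=t^{\beta/2+o(1)},\qquad W_2\sim\frac{\pi\,t^\beta}{\beta B\ln t}.
\label{cauchy}
\end{equation}

We come finally to the connection with nonextensive statistics, and return for the moment to an arbitrary $\psi$. Let
\begin{equation}
\mu=\frac d\gamma\left(1-\frac1q\right),
\label{mu}
\end{equation}
so that the $L^q$ norm of the L\'evy density is $\|L_s\|_q=s^{-\mu}\|L\|_q$. If $\mu<1$, Minkowski's inequality gives $\|G_\nu\|_q\le C\nu\|L_\nu\|_q$. Equation (\ref{main}) then shows that $I_0\asymp\|L_\nu\|_q^q$, and hence that $\langle x^2\rangle_q\asymp\nu^{2/\gamma}$ for every waiting time distribution. If $\mu\ge1$, that is $q(d-\gamma)\ge d$, Eq.~(\ref{green}) shows that $\|G_\nu\|_q^q$ is of order $\ln\nu$ for $\mu=1$ and of order one for $\mu>1$. For a finite mean, therefore, $\Phi\|G_\nu\|_q/\|L_\nu\|_q$ tends to zero exactly under the condition
\begin{equation}
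\begin{cases}
\text{no restriction}, & \mu<1,\\
t\,(\ln t)^{1/q}\,\Phi(t)\to0, & \mu=1,\\
t^{\mu}\,\Phi(t)\to0, & \mu>1 .
\end{cases}
\label{critq}
\end{equation}

Put $\rho(y)=\nu^aR(\ell y,t)$ and $J_j=\int|y|^jL^q\,d^dy$, so that $\sigma_q^2=J_2/J_0$. We know from Eq.~(\ref{sharp}) that $\rho/L\to1$ uniformly for $|y|\ge y_0$. If condition (\ref{critq}) holds, the same equation gives $\|\rho-L\|_q\to0$, and Eq.~(\ref{BPR2}) follows. If it fails, then $\mu\ge1$, and Eqs.~(\ref{main}) and (\ref{green}) give, for $y_0\le1$,
\[
\int_{|y|\le y_0}\rho^q\,d^dy\ge c\,\nu^{q\mu}\,\Phi^q\int_{|x|\le y_0\ell}(1+|x|)^{-q(d-\gamma)}\,d^dx .
\]
Along some sequence of times, the right side eventually exceeds a number $\delta>0$ that does not depend on $y_0$. Along this sequence,
\[
\frac{\langle x^2\rangle_q}{\ell^2}\le y_0^2+\frac{\int_{|y|>y_0}|y|^2\rho^q\,d^dy}{\delta+\int_{|y|>y_0}\rho^q\,d^dy}.
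\]
When $t\to\infty$ and then $y_0\to0$, this bound tends to $J_2/(\delta+J_0)<\sigma_q^2$. We have proved our fourth result: {\it for any waiting time distribution with finite mean $1/\lambda$, condition (\ref{critq}) is necessary and sufficient for the law (\ref{BPR2}).}

In one dimension, the variational principle of \cite{TLSM,PT} associates the value $q=(3+\gamma)/(1+\gamma)$ with the index $\gamma$. This gives $\mu=2/[\gamma(3+\gamma)]$, which is less than one exactly when
\begin{equation}
\gamma>\frac{\sqrt{17}-3}{2}\approx0.56 .
\label{gstar}
\end{equation}
Above this value Eq.~(\ref{BPR2}) holds for all waiting times of finite mean, and below it Eq.~(\ref{BPR2}) fails for every power tail with $1<\beta\le\mu$. A change of $q$ does not always help, since an admissible $q$ with $\mu\le1$ exists only if $\gamma>d/(d+1)$.

For regularly varying $\Phi$, the $q$-expectation value can be found in all cases. With $\Delta_j=d+j-q(d-\gamma)$, we claim that for $j=0,2$
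\begin{equation}
I_j\sim
\begin{cases}
\displaystyle\nu^{-q}\ell^{\Delta_j}\int|y|^jF^q\,d^dy, & \Delta_j>0,\\[8pt]
\displaystyle\nu^{-q}\ell^{\Delta_j}J_j+\Phi^q\int_{|x|\le\ell}|x|^jG^q\,d^dx, & \Delta_j\le0 .
\end{cases}
\label{Ij}
\end{equation}
For $\Delta_j>0$, Eq.~(\ref{main}) gives $\rho\le C[L+\int_0^1L_u\,du]$. This bound is of order $|y|^{-d-\gamma}$ at infinity. Near the origin it is of order $|y|^{\gamma-d}$, $\ln(1/|y|)$ or $1$ for $\gamma<d$, $\gamma=d$ or $\gamma>d$. The first line then follows from Eq.~(\ref{far}) by dominated convergence.

For $\Delta_j\le0$ we have $\gamma<d$, and we split the integral at $|x|=y_0\ell$. Inside we use Eq.~(\ref{near}). By Minkowski's inequality, its constant term changes the $q$-th root of the integral by at most $C(y_0^{d+j}\nu^{-q}\ell^{\Delta_j})^{1/q}$. The integral of $|x|^jG^q$ converges if $\Delta_j<0$. If $\Delta_j=0$ it diverges, while the shell $y_0\ell<|x|\le\ell$ contributes a bounded amount. In both cases its upper limit may be moved to $\ell$, which gives the second term. Outside we use Eq.~(\ref{far}), which for $\beta\ge1$ gives the first term as $y_0\to0$. For $\beta<1$ we have $\Phi\asymp1/\nu$, so the outer integral and the first term are both negligible compared with the second. This establishes Eq.~(\ref{Ij}).

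For $\Phi\sim Bt^{-\beta}$ and $b=\min(\beta,1)$, Eq.~(\ref{Ij}) gives $I_j/\Phi^q=t^{\max(z_j,0)+o(1)}$, with $z_j=q\beta+b(d+j-qd)/\gamma$. Since $z_2=z_0+2b/\gamma$, we obtain $\langle x^2\rangle_q=t^{\alpha_q+o(1)}$, where
\begin{equation}
\alpha_q=\min\left\{\frac{2b}{\gamma},\ \max\left[0,\ q\beta+\frac{b\,(d+2-qd)}{\gamma}\right]\right\}.
\label{alphaq}
\end{equation}
The amplitudes and the logarithmic factors are contained in Eq.~(\ref{Ij}). As an example with a finite mean waiting time, take $d=1$, $\gamma=1/3$, $\beta=3/2$ and the associated value $q=5/2$. The exponent $\alpha$ of Eq.~(\ref{law}) is then $0$ for $W_1$, $3$ for $W_2$ and $21/4$ for the $q$-expectation value. With exponential waiting times, all three are equal to $6$.

In summary, the superdiffusive laws of the decoupled CTRW hold precisely when the mean waiting time is finite and the tail satisfies condition (\ref{crit}), for the two widths based on the height, or condition (\ref{critq}), for the $q$-expectation value. With a finite mean, the only obstruction is a peak of trapped walkers, which carries a vanishing probability but can dominate the estimators. Equation (\ref{main}) bounds this peak for every waiting time distribution, and Eq.~(\ref{unif}) gives its exact asymptotic form for every regularly varying tail. We have not treated the Gaussian index $\gamma=2$. Nor have we found the growth of $W_1$ in the two marginal cases $\theta=1$ and $\beta=\gamma=d=1$, where the peak and the bulk have the same height to leading order.

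\begin{thebibliography}{99}

\bibitem{MK} R. Metzler and J. Klafter, Phys. Rep. {\bf 339}, 1 (2000).

\bibitem{MW} E. W. Montroll and G. H. Weiss, J. Math. Phys. {\bf 6}, 167 (1965).

\bibitem{TLSM} C. Tsallis, S. V. F. Levy, A. M. C. Souza and R. Maynard, Phys. Rev. Lett. {\bf 75}, 3589 (1995).

\bibitem{PT} D. Prato and C. Tsallis, Phys. Rev. E {\bf 60}, 2398 (1999).

\bibitem{BPR} C. Budde, D. Prato and M. R\'e, {\it Superdiffusion in decoupled continuous time random walks}, arXiv:cond-mat/0007038. See also the later paper of the same authors, Physica A {\bf 323}, 9 (2003), which we have not been able to consult.

\bibitem{Kot} M. Kotulski, J. Stat. Phys. {\bf 81}, 777 (1995).

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, J. Appl. Probab. {\bf 41}, 623 (2004).

\bibitem{Den} S. I. Denisov {\it et al.}, {\it Asymptotic solutions of decoupled continuous-time random walks with superheavy-tailed waiting time and heavy-tailed jump length distributions}, arXiv:1110.6797.

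\bibitem{Bar} E. Barkai, {\it CTRW pathways to the fractional diffusion equation}, Chem. Phys. {\bf 284}, 13 (2002); arXiv:cond-mat/0108024, Eq. (15).

\bibitem{KSZ} J. Kemppainen, J. Siljander and R. Zacher, {\it Representation of solutions and large-time behavior for fully nonlocal diffusion equations}, arXiv:1505.02803.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, {\it Large-time behavior for a fully nonlocal heat equation}, arXiv:2005.09651.

\bibitem{KPZ} Yu. Kondratiev, A. Piatnitski and E. Zhizhina, {\it Asymptotics of fundamental solutions for time fractional equations with convolution kernels}, arXiv:1907.08677.

\bibitem{CK} S. Cho and P. Kim, {\it Estimates on the tail probabilities of subordinators and applications to general time fractional equations}, arXiv:1905.00341.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, {\it Heat kernel estimates for time fractional equations}, arXiv:1708.05863.

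\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Trans. Amer. Math. Soc. {\bf 95}, 263 (1960).

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).

\bibitem{Heyde} C. C. Heyde, Sankhy\=a Ser. A {\bf 30}, 253 (1968).

\bibitem{Eri} K. B. Erickson, Trans. Amer. Math. Soc. {\bf 185}, 371 (1973).

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Studia Math. {\bf 52}, 159 (1974).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation} (Cambridge University Press, Cambridge, 1987), Chaps. 1 and 8.

\bibitem{Dar} D. A. Darling, Trans. Amer. Math. Soc. {\bf 73}, 95 (1952), for the case $\beta=0$.

\end{thebibliography}

\end{document}
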